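\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,amsmath,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\o}{\mathfrak o}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathfrak N}
\newcommand{\GL}{\operatorname{GL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{A short proof of the converse theorem for GL(2) without root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agarwal and Krishnamurthy recently proved a converse theorem for
$\GL(2)$ over any global field in which each twisted functional equation
is assumed only up to a nonzero scalar, invariant under unramified twists.
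We give a short proof of their theorem. The scalars are shown to be equal
by means of one matrix identity and the Chinese remainder theorem.
No Gauss sums, class groups or new vectors are needed.
\end{abstract}

\maketitle

\section{Introduction}

The converse theorems of Weil \cite{Weil} and of Jacquet and Langlands
\cite{JL} deduce automorphy from the functional equations of a family of
twisted $L$-functions, and they require the root number of every twist to
be known in advance. Booker \cite{B} showed that this is unnecessary for
holomorphic forms over $\Q$. Agarwal and Krishnamurthy \cite{AK} have since
obtained a result of the same kind over every global field. The purpose of
this paper is to give a simpler proof of their theorem, which we now state.

\begin{theorem}\label{main}
Let $F$ be a global field with ad\`ele ring $\A$. Let
$\pi=\bigotimes_v\pi_v$ be an irreducible admissible generic representation
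of $\GL_2(\A)$ whose central character $\chi_\pi$ is trivial on $F^\times$,
and let $\Sigma$ be the set of finite places at which $\pi$ is ramified.
Let $S_0$ be the set of archimedean places if $F$ is a number field, and a
set consisting of one place outside $\Sigma$ if $F$ is a function field.
Suppose that the following hold for each id\`ele class character $\chi$
that is unramified at the places of $\Sigma$.
\begin{itemize}
\item[(a)] The Euler products $\Lambda(s,\pi\times\chi)$ and
$\Lambda(s,\widetilde\pi\times\chi^{-1})$, taken over all places, are
absolutely convergent for large $\Re(s)$ and extend to entire functions of
finite order.
\item[(b)] There is a constant $\epsilon_\chi\in\C^\times$ such that
\[
\Lambda(s,\pi\times\chi)=\epsilon_\chi\,\epsilon(s,\pi\times\chi)\,
\Lambda(1-s,\widetilde\pi\times\chi^{-1}),
\]
where $\epsilon(s,\pi\times\chi)=\prod_v\epsilon(s,\pi_v\times\chi_v,\psi_v)$
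for a nontrivial character $\psi$ of $F\backslash\A$.
\item[(c)] One has $\epsilon_{\chi\omega}=\epsilon_\chi$ whenever the
id\`ele class character $\omega$ is unramified outside $S_0$.
\end{itemize}
Then $\epsilon_\chi$ does not depend on $\chi$, and there is exactly one
isobaric automorphic representation $\Pi$ of $\GL_2(\A)$ with
$\Pi_v\cong\pi_v$ for all finite $v\notin\Sigma$.
\end{theorem}

\begin{remarks}\hspace{1pt}
\begin{enumerate}
\item This is \cite[Theorem~1.1]{AK}, together with the constancy of
$\epsilon_\chi$, which is also proved there. We quote no result of
\cite{AK} or \cite{B}, and no converse theorem. The inputs are the local
theory and the Mellin inversion lemma of \cite{JL}, the approximation
theorems, and the general facts about automorphic representations listed
in \S\ref{ss-aut}.
\item Over number fields other than $\Q$ and the imaginary quadratic
fields, Li and Zhang \cite{LZ} have very recently proved a converse
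theorem, with the standard $\epsilon$-factors, that needs only the twists
unramified at all finite places. Their proof uses a theorem of Vaserstein
on groups generated by elementary matrices, which requires infinitely many
units. The argument below needs nothing of this kind and treats all global
fields together.
\end{enumerate}
\end{remarks}

The underlying idea is Booker's. Suppose that $f(z)=\sum a_ne^{2\pi inz}$
satisfies Hecke's functional equation of level $N$. Then $f$ is invariant
under $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$, and hence under
$\left(\begin{smallmatrix}m&1\\m-1&1\end{smallmatrix}\right)$ for
$m\equiv1\pmod N$. The twists modulo $m$ give a second formula for the
translate of $f$ by this matrix. Comparing the two yields a linear relation
among the root numbers for each $n$ with $a_n\neq0$. We take two further
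ideas from \cite{AK}: varying the vector at $S_0$ in order to isolate one
Fourier coefficient, and passing to a power in order to make a coefficient
nonzero. The use of a pair of Whittaker sums, and the final extension by
weak approximation, follow \cite{JL} and \cite{CPS}. Our contribution is a
way of combining these ideas that removes most of the computation. It has
three steps.

First, we apply Mellin inversion only once, to an arbitrary eigenvector of
the group $U$ of unit id\`eles outside $S_0$ (Lemma~\ref{lem-hecke}). The
local functional equation of \cite{JL} holds for every vector, so the
explicit twists, Gauss sums and auxiliary local functional equations of
\cite[\S3]{AK} never appear.

Second, we record the unknown scalars in a single linear form $\mu$ on
functions on $U$. It involves no modulus, and it is zero exactly when the
scalars are all equal. Booker's matrix then gives the relation
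\[
W^\circ\begin{pmatrix}x&0\\0&1\end{pmatrix}\cdot
\mu\bigl(t\mapsto\psi(xt/m)\bigr)=0
\]
for a fixed Whittaker function $W^\circ$, for all $m$ congruent to $1$
modulo a fixed ideal, and for all integral $x\neq0$.

Third, the second factor depends only on the fraction $x/m$. A fraction
$n/d$ can be rewritten as $n^E/(dn^{E-1})$, and for a suitable $E$ the first
factor is nonzero at $x=n^E$. Thus $\mu$ kills enough additive characters
to be zero. With a suitable choice of $W^\circ$ at the bad places, this
replaces the auxiliary twist, the class group and ray class group
constructions, and the comparison of different moduli in \cite[\S4]{AK}.

\section{Preliminaries}

We keep the notation and hypotheses of Theorem~\ref{main}. Write
$G=\GL_2$ and $G_v=G(F_v)$, let $K=\prod_vK_v$ be the standard maximal
compact subgroup of $G(\A)$, and put
\[
a(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
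u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For finite $v$, let $\o_v$ be the ring of integers of $F_v$, $\varpi_v$ a
uniformizer, and $q_v$ the order of the residue field. For a finite set
$S$ of places, a subscript $S$ denotes the product over $v\in S$, and a
superscript $S$ the restricted product over $v\notin S$.

Let $A\subset F$ be the ring of elements integral outside $S_0$. It is a
Dedekind domain whose primes are the places outside $S_0$. Put
\[
\widehat A=\prod_{v\notin S_0}\o_v,\qquad
U=\prod_{v\notin S_0}\o_v^\times,\qquad
U_\Sigma=\prod_{v\in\Sigma}\o_v^\times,
\]
and let $X$ be the group of continuous characters of $U$ trivial on
$U_\Sigma$. Since $S_0$ is nonempty, $U$ embeds as a compact subgroup of
$F^\times\backslash\A^\times$, so each of its characters extends to a
unitary id\`ele class character. By (c), we may therefore define
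\[
c_\rho=\epsilon_\chi\qquad(\rho\in X),
\]
where $\chi$ is any id\`ele class character with $\chi|_U=\rho^{-1}$. Every
$\epsilon_\chi$ is one of the numbers $c_\rho$.

\subsection{Whittaker models}\label{ss-whit}
Replacing $\psi$ by $x\mapsto\psi(bx)$, with $b\in F^\times$, multiplies
$\epsilon(s,\pi_v\times\chi_v,\psi_v)$ by
$(\chi_{\pi,v}\chi_v^2)(b)|b|_v^{2s-1}$. The product of these factors is
$1$, so neither the hypotheses nor the numbers $c_\rho$ depend on $\psi$.
The conductors of the $\psi_v$ for $v\notin S_0$ define a fractional ideal
$\mathfrak c$ of $A$. Taking $b\in\mathfrak c$, we may and do assume that
$\psi_v$ is trivial on $\o_v$ for all $v\notin S_0$. Since $b$ can be
chosen to generate $\mathfrak c$ locally at finitely many given primes, we
are also free to require that $\psi_v$ have conductor exactly $\o_v$ at
those primes.

The groups act on functions by right translation, $(g\cdot W)(h)=W(hg)$.
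Let $\W_v$ be the span of the $G_v$-translates of the functions in the
$\psi_v$-Whittaker model of $\pi_v$. For finite $v$ this is the Whittaker
model itself, and for every $v$ its $K_v$-finite vectors realize $\pi_v$.
We need two facts at finite places \cite[\S\S2--3]{JL}. The map sending
$W\in\W_v$ to the function $t\mapsto W(a(t))$ is injective, and its image,
the Kirillov model, contains $C_c^\infty(F_v^\times)$. If $\pi_v$ is
unramified with Satake parameters $\alpha_v,\beta_v$ and $\psi_v$ has
conductor $\o_v$, then $\W_v$ contains a $K_v$-fixed function $W_v^\circ$
with
\begin{equation}\label{eq-sph}
W_v^\circ(a(\varpi_v^r))=q_v^{-r/2}
\sum_{\substack{i,j\geq0\\i+j=r}}\alpha_v^i\beta_v^j\qquad(r\in\mathbb Z).
\end{equation}
Let $\W=\W_{S_0}\otimes\W^{S_0}$ be the restricted tensor product of the
$\W_v$ with respect to these functions, viewed as a space of functions on
$G(\A)$. An element of $G(F)$ acts on either factor through its components
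at the corresponding places.

\subsection{The test vector}\label{ss-test}
Let $T\supseteq\Sigma$ be the finite set of places $v\notin S_0$ at which
$\pi_v$ is ramified or the conductor of $\psi_v$ is not $\o_v$. For
$v\in T$, define $W_v^\circ\in\W_v$ by
\[
W_v^\circ(a(t))=\mathbf 1_{\o_v^\times}(t).
\]
Since $W(a(t)u(x))=\psi_v(tx)W(a(t))$, the injectivity above shows that
$W_v^\circ$ is fixed by $u(\o_v)$, as well as by $a(\o_v^\times)$. Put
\[
W^\circ=\bigotimes_{v\notin S_0}W_v^\circ\in\W^{S_0}.
\]
Then $W^\circ(1)=1$. By smoothness, there is a nonzero ideal $\N$ of $A$,
whose prime divisors are exactly the places in $T$, such that
\begin{equation}\label{eq-fix}
W^\circ\text{ is fixed by }a(U),\ u(A)\text{ and }\bar u(\N).
\end{equation}

\subsection{The local functional equation}\label{ss-lfe}
For $W\in\W_v$ and a quasi-character $\chi_v$ of $F_v^\times$, the integral
\[
\Psi(s;W,\chi_v)=\int_{F_v^\times}W(a(t))\chi_v(t)|t|_v^{s-1/2}\,d^\times t
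\]
converges for large $\Re(s)$. Here $\o_v^\times$ has volume $1$ when $v$ is
finite. By \cite[Theorems~2.18, 5.15 and~6.4]{JL}, there is an entire
function $e_v(s)$ such that
\begin{equation}\label{eq-lfe}
\begin{aligned}
\Psi(s;W,\chi_v)&=e_v(s)L(s,\pi_v\times\chi_v),\\
\Psi(1-s;w\cdot W,\chi_{\pi,v}^{-1}\chi_v^{-1})
&=e_v(s)\,\epsilon(s,\pi_v\times\chi_v,\psi_v)
L(1-s,\widetilde\pi_v\times\chi_v^{-1}).
\end{aligned}
\end{equation}
For finite $v$, the function $e_v$ is a polynomial in $q_v^{\pm s}$, and it
equals $1$ if $W$ is the function in \eqref{eq-sph} and $\chi_v$ is
unramified. For archimedean $v$, the function $\Psi(s;W,\chi_v)$ is bounded
at infinity in vertical strips (see also \cite[\S2]{J}). By Stirling's
formula, $e_v$ therefore has at most exponential growth in such strips.

\subsection{Automorphic representations}\label{ss-aut}
The following standard facts are used only in the last step.
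\begin{itemize}
\item[(A1)] Let $\Phi$ be a $K$-finite function on $G(F)\backslash G(\A)$
with a central character. Over a number field, $\Phi$ is an automorphic
form if it is smooth, finite under the center of the enveloping algebra,
and such that $h\mapsto\Phi(gh)$ is slowly increasing on $G_{S_0}$ for each
$g$. Over a function field, it is an automorphic form if it generates an
admissible representation of $G_v$ for one place $v$. See
\cite[\S\S4--5]{BJ}.
\item[(A2)] If an irreducible subquotient $\Pi'$ of the space of
automorphic forms is not cuspidal, then there are id\`ele class characters
$\nu_1,\nu_2$ such that each $\Pi'_v$ is a constituent of the
representation induced from $(\nu_{1,v},\nu_{2,v})$. For any
$\nu_1,\nu_2$, the isobaric sum $\nu_1\boxplus\nu_2$ is automorphic. See
\cite[Lemma~1 and Proposition~2]{L}.
\item[(A3)] Two isobaric automorphic representations that agree at almost
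all places are isomorphic \cite[Theorem~4.4]{JS}.
\end{itemize}

\section{Lemmas}

\subsection{Initial setup}\label{ss-setup}
For $W\in\W$, put
\[
\phi_W(g)=\sum_{\gamma\in F^\times}W(a(\gamma)g).
\]
We recall why this converges. Let $W$ be a $K$-finite pure tensor. Each
$W_v(a(t)k)$, with $k\in K_v$, has at most polynomial growth as $t\to0$. As
$|t|_v\to\infty$ it decays rapidly, and it eventually vanishes if $v$ is
finite \cite[\S\S2, 5, 6]{JL}. By (a), there is a $\sigma$ with
$|\alpha_v|,|\beta_v|\leq q_v^\sigma$ for all finite $v\notin\Sigma$, so
the function in \eqref{eq-sph} is bounded by
$|t|_v^{-\sigma-1}\mathbf 1_{\o_v}(t)$ at $a(t)$. Hence
$|W(a(t)k)|\leq|t|^{-N}\Theta(t)$ for $t\in\A^\times$ and $k\in K$, with
some $N$ and some Schwartz--Bruhat function $\Theta\geq0$ on $\A$. Since
$\sum_{\gamma\in F^\times}\Theta(\gamma t)\ll_M|t|^{-M}$ for every
$M\geq1$, we get
\begin{equation}\label{eq-bound}
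\sum_{\gamma\in F^\times}|W(a(\gamma t)k)|\ll_M|t|^{-M}
\qquad\text{for every }M\geq N+1.
\end{equation}
By the Iwasawa decomposition, the series for $\phi_W$ converges absolutely
and locally uniformly, and $\phi_W$ is slowly increasing. The same applies
to the archimedean derivatives of $W$, so the series may be differentiated
termwise. Any $W\in\W$ is a finite sum of translates of $K$-finite pure
tensors, so $\phi_W$ is always continuous, and \eqref{eq-bound} holds for
$W$ with $k=1$ and a suitable $N$.

Define two linear forms on $\W$ by
\[
\ell(W)=\phi_W(1),\qquad \ell'(W)=c_1\,\ell(w\cdot W).
\]
Because $\psi$ is trivial on $F$ and $\chi_\pi$ is trivial on $F^\times$,
the form $\ell$ is invariant under the upper triangular matrices in $G(F)$.
Consequently $\ell'$ is invariant under the lower triangular ones. This has
the following immediate consequence, which we shall use twice.
\begin{itemize}
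\item[$(*)$] If $\ell=\ell'$ on a subspace $\V\subseteq\W$, then their
common restriction to $\V$ is invariant under every upper or lower
triangular matrix in $G(F)$ that preserves $\V$.
\end{itemize}

\subsection{The lemmas}
For a continuous function $f$ on $F^\times\backslash\A^\times$, write
\[
\mathscr M(s,f,\chi)=\int_{F^\times\backslash\A^\times}
f(t)\chi(t)|t|^{s-1/2}\,d^\times t.
\]
We use Mellin inversion in the form of \cite[Lemma~11.3.1]{JL}: two
continuous functions $f_1,f_2$ are equal provided that, for all unitary
$\chi$, the integrals $\mathscr M(s,f_1,\chi)$ and $\mathscr M(s,f_2,\chi)$
converge absolutely in a fixed right and a fixed left half-plane
respectively, and have a common entire continuation that is bounded in
vertical strips.

\begin{lemma}\label{lem-hecke}
Let $\rho\in X$, and let $W\in\W$ satisfy $a(t)\cdot W=\rho(t)W$ for all
$t\in U$. Then
\[
\ell'(W)=\frac{c_1}{c_\rho}\,\ell(W).
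\]
\end{lemma}

\begin{proof}
The projection onto the $\rho$-eigenspace of $a(U)$ takes pure tensors to
pure tensors, so we may assume that $W=\bigotimes_vW_v$. Put
\[
f_1(t)=\phi_W(a(t)),\qquad
f_2(t)=\phi_W(wa(t))=\chi_\pi(t)\,\phi_{w\cdot W}(a(t^{-1})).
\]
These are functions on $F^\times\backslash\A^\times$. By \eqref{eq-bound},
their Mellin transforms converge absolutely for $\Re(s)\gg0$ and
$\Re(s)\ll0$ respectively. Both functions transform under $U$ by $\rho$, so
both transforms vanish unless $\chi|_U=\rho^{-1}$. In that case $\chi$ is
unramified on $\Sigma$ and $\epsilon_\chi=c_\rho$. Unfolding and applying
\eqref{eq-lfe}, with $e(s)=\prod_ve_v(s)$, gives
\begin{align*}
\mathscr M(s,f_1,\chi)&=\prod_v\Psi(s;W_v,\chi_v)
=e(s)\Lambda(s,\pi\times\chi),\\
\mathscr M(s,f_2,\chi)&=\prod_v\Psi(1-s;w\cdot W_v,\chi_{\pi,v}^{-1}\chi_v^{-1})
=e(s)\epsilon(s,\pi\times\chi)\Lambda(1-s,\widetilde\pi\times\chi^{-1}).
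\end{align*}
By (a) and (b), $\mathscr M(s,f_1,\chi)$ and $c_\rho\mathscr M(s,f_2,\chi)$
continue to the same entire function. This function has finite order in
vertical strips. It is bounded on vertical lines far to the right and far
to the left, where one of the integrals converges absolutely. By the
Phragm\'en--Lindel\"of principle it is bounded in vertical strips. Hence
$f_1=c_\rho f_2$, and $t=1$ gives $\ell(W)=c_\rho\ell(w\cdot W)$.
\end{proof}

\begin{lemma}\label{lem-isolate}
Let $Z\in\W^{S_0}$, and suppose that $\ell(W_0\otimes Z)=0$ for all
$W_0\in\W_{S_0}$. Then $Z(a(x))=0$ for all $x\in F^\times$.
\end{lemma}

\begin{proof}
Fix $x$, and choose $W_0$ with $W_0(a(x))\neq0$. The absolutely convergent
Fourier series
\[
y\longmapsto\ell\bigl(u(y)\cdot(W_0\otimes Z)\bigr)
=\sum_{\gamma\in F^\times}W_0(a(\gamma))Z(a(\gamma))\psi(\gamma y)
\]
on $F\backslash\A$ vanishes for $y\in F_{S_0}$, by hypothesis. Since
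$F+F_{S_0}$ is dense in $\A$ by strong approximation, the series vanishes
identically. Its coefficient at $\gamma=x$ is therefore zero.
\end{proof}

\begin{lemma}\label{lem-power}
If $n\in A$ is nonzero and prime to $\N$, then $W^\circ(a(n^E))\neq0$ for
some $E\geq1$.
\end{lemma}

\begin{proof}
The local factors at the places $v\nmid n$ equal $1$. For $v\mid n$, put
$\zeta_v=\alpha_v/\beta_v$ and $r=E\operatorname{ord}_v(n)$. By
\eqref{eq-sph}, the factor at $v$ is a nonzero multiple of
$1+\zeta_v+\dots+\zeta_v^r$, which vanishes only if
$\zeta_v^{r+1}=1\neq\zeta_v$. So it suffices to choose $E$ such that
$\zeta_v^E=1$ for each $v\mid n$ at which $\zeta_v$ is a root of unity.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{A special case of the automorphy relation}
Let $\mathcal C$ be the space of locally constant functions on
$U/U_\Sigma$. It has $X$ as a basis, so we may define a linear form $\mu$
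on $\mathcal C$ by
\[
\mu(\rho)=\frac{c_1}{c_\rho}-1\qquad(\rho\in X).
\]
For $z\in F$ and $t\in\widehat A$, put
$\psi_z(t)=\prod_{v\notin S_0}\psi_v(zt_v)$. If $z$ is integral at the
places of $\Sigma$, then the restriction of $\psi_z$ to $U$ belongs to
$\mathcal C$, and we write $\mu(\psi_z)$ for the value of $\mu$ on it.

\begin{proposition}\label{prop-special}
Let $m,x\in A$ be nonzero, with $m\equiv1\pmod\N$. Then
\[
W^\circ(a(x))\,\mu(\psi_{x/m})=0.
\]
\end{proposition}

\begin{proof}
Put $\V=\W_{S_0}\otimes W^\circ$. By \eqref{eq-fix} and
Lemma~\ref{lem-hecke} with $\rho=1$, we have $\ell=\ell'$ on $\V$. By
\eqref{eq-fix} again, $u(1)$ and $\bar u(m-1)$ preserve $\V$. Now
\[
u(1)\,\bar u(m-1)=\begin{pmatrix}m&1\\m-1&1\end{pmatrix}
=\begin{pmatrix}m&0\\m-1&1/m\end{pmatrix}u(1/m).
\]
Using the invariance of $\ell'$ under lower triangular matrices, then
$(*)$, and then the invariance of $\ell$ under upper triangular matrices,
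we find for $W\in\V$ that
\[
\ell'\bigl(u(1/m)\cdot W\bigr)=\ell'\bigl(u(1)\bar u(m-1)\cdot W\bigr)
=\ell(W)=\ell\bigl(u(1/m)\cdot W\bigr).
\]
In other words, $\ell=\ell'$ on $\W_{S_0}\otimes Y$, where
$Y=u(1/m)\cdot W^\circ\in\W^{S_0}$.

Since $m$ is a unit at the places of $\Sigma$, the components of $Y$ there
are the $W_v^\circ$, so $Y$ is fixed by $a(U_\Sigma)$. Thus $Y$ is a finite
sum $\sum_{\rho\in X}Y_\rho$ with $a(t)\cdot Y_\rho=\rho(t)Y_\rho$ for
$t\in U$. By Lemma~\ref{lem-hecke},
\[
0=(\ell'-\ell)(W_0\otimes Y)
=\ell\Bigl(W_0\otimes\sum_\rho\mu(\rho)Y_\rho\Bigr)
\qquad\text{for all }W_0\in\W_{S_0}.
\]
Lemma~\ref{lem-isolate} gives $\sum_\rho\mu(\rho)Y_\rho(a(x))=0$. On the
other hand, for $t\in U$,
\[
\sum_\rho Y_\rho(a(x))\rho(t)=Y(a(xt))=W^\circ\bigl(a(xt)u(1/m)\bigr)
=W^\circ(a(x))\,\psi_{x/m}(t).
\]
Applying $\mu$ to this identity of functions of $t$ proves the proposition.
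\end{proof}

\subsection{Conclusion of the proof}

\begin{proposition}\label{prop-constant}
We have $c_\rho=c_1$ for every $\rho\in X$.
\end{proposition}

\begin{proof}
Let $\mathfrak f\subseteq A$ be the conductor of $\rho$. It is prime to
$\Sigma$. As in \S\ref{ss-whit}, choose $\psi$ so that $\psi_v$ has
conductor $\o_v$ for all $v\mid\mathfrak f$, and define $W^\circ$ and $\N$
using this $\psi$. Then $\mathfrak f$ is prime to $\N$, so there is a
nonzero $d\in\mathfrak f$ with $d\equiv1\pmod\N$.

Let $n\in A$ be nonzero with $n\equiv1\pmod\N$, and take $E$ as in
Lemma~\ref{lem-power}. Proposition~\ref{prop-special}, with $x=n^E$ and
$m=dn^{E-1}$, gives
\begin{equation}\label{eq-kill}
\mu(\psi_{n/d})=0.
\end{equation}
By the Chinese remainder theorem, these $n$ represent every class in
$A/dA$. Since $d$ is prime to $\N$, the character $\psi_v$ has conductor
$\o_v$ for all $v\mid d$. The corresponding $\psi_{n/d}$ therefore run
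through all the additive characters of the finite ring
$\widehat A/d\widehat A$, and so they span the functions on it. But
$\rho(t)$ depends only on $t$ modulo $d$. Hence $\rho$ is a linear
combination of the restrictions to $U$ of these $\psi_{n/d}$, and
\eqref{eq-kill} gives $\mu(\rho)=0$.
\end{proof}

This proves that $\epsilon_\chi$ is independent of $\chi$. What remains is
the usual final step of the converse theorem (cf.\ \cite{CPS}), which we
include because of the constant $c_1$.

\begin{lemma}\label{lem-extend}
There is an irreducible automorphic representation $\Pi'$ of $G(\A)$ with
$\Pi'_v\cong\pi_v$ for all $v\notin\Sigma$.
\end{lemma}

\begin{proof}
Put $W_\Sigma^\circ=\bigotimes_{v\in\Sigma}W_v^\circ$ and
$\V=W_\Sigma^\circ\otimes\W^\Sigma$. Every element of $\V$ is a finite sum
of eigenvectors of $a(U)$ with characters in $X$. By Lemma~\ref{lem-hecke}
and Proposition~\ref{prop-constant}, $\ell=\ell'$ on $\V$.

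Let $K'\subseteq K_\Sigma$ be a product of principal congruence subgroups,
each of positive level, that fixes $W_\Sigma^\circ$. The open subgroup
$G_0=K'\times G^\Sigma$ of $G(\A)$ preserves $\V$. The group
$\Gamma=G(F)\cap G_0$ is generated by its upper and lower triangular
elements. This is clear if $\Sigma$ is empty. Otherwise, for
$\gamma=(\gamma_{ij})\in\Gamma$, the entry $\gamma_{11}$ is a unit at the
places of $\Sigma$, so $\bar u(-\gamma_{21}/\gamma_{11})$ lies in $\Gamma$,
and $\bar u(-\gamma_{21}/\gamma_{11})\gamma$ is upper triangular. By $(*)$,
the restriction of $\ell$ to $\V$ is $\Gamma$-invariant.

Weak approximation gives $G(\A)=G(F)G_0$. For $W\in\V$, the formula
\[
\Phi_W(\gamma g)=\ell(g\cdot W)=\phi_W(g)
\qquad(\gamma\in G(F),\ g\in G_0)
\]
therefore defines a function on $G(F)\backslash G(\A)$. It is right
$K'$-invariant and has central character $\chi_\pi$, and the map
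$W\mapsto\Phi_W$ commutes with $G^\Sigma$. If $W$ is $K$-finite, then
$\Phi_W$ satisfies the conditions of (A1). Indeed, for $h\in G_{S_0}$ we
have $\Phi_W(\gamma gh)=\phi_W(gh)$, which is smooth and slowly increasing
in $h$ by \S\ref{ss-setup}, and the finiteness conditions are inherited
from $\pi_v$ for $v\in S_0$.

Since $W^\circ(1)=1$, Lemma~\ref{lem-isolate} shows that $\ell$ is nonzero
on $\V$. As $\V$ is spanned by $G_{S_0}$-translates of $K$-finite vectors,
$\Phi_W\neq0$ for some $K$-finite $W\in\V$. The module generated by
$\Phi_W$ under the global Hecke algebra is cyclic, so it has an irreducible
quotient $\Pi'$, in which the image of $\Phi_W$ is nonzero. The $K$-finite
vectors of $\V$ form the irreducible module
$\bigotimes_{v\notin\Sigma}\pi_v$, which therefore embeds in $\Pi'$. Hence
$\Pi'_v\cong\pi_v$ for $v\notin\Sigma$.
\end{proof}

If $\Pi'$ is cuspidal, take $\Pi=\Pi'$. Otherwise, take
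$\Pi=\nu_1\boxplus\nu_2$ with $\nu_1,\nu_2$ as in (A2). In the latter case,
for finite $v\notin\Sigma$, the unramified representation $\pi_v$ is a
constituent of the representation induced from $(\nu_{1,v},\nu_{2,v})$.
Both characters are then unramified, and the induced representation has
only one unramified constituent, namely its Langlands constituent $\Pi_v$.
So in both cases $\Pi_v\cong\pi_v$ for all finite $v\notin\Sigma$.
Uniqueness follows from (A3), and Theorem~\ref{main} is proved.

\end{document}
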